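\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,centering,textwidth=6in]{geometry}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\PSL}{PSL} \DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL} \DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Alt}{Alt} \DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\title{On the Genus of Finite Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

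\begin{abstract}
We prove that an alternating or classical simple group $G$ of degree
or dimension $n$ has genus $(1+O(1/n))|G|/168$. Thus Tucker's lower
bound is asymptotically exact, and the genus is asymptotically half
the symmetric genus. In contrast, every sufficiently large Hurwitz
group $G=\PSL_2(q)$ has genus exactly $1+|G|/84$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{genus} $\ga(G)$ of a finite group $G$ is the least genus
of a closed orientable surface in which some connected Cayley graph
of $G$ embeds. The embedding is not required to have any symmetry.
The problem of computing this invariant goes back to White~\cite{Wh},
who gave the first upper bounds for the symmetric and alternating
groups.

The \emph{symmetric genus} $\sigma(G)$ is the least genus of a closed
orientable surface on which $G$ acts faithfully. One always has
$\ga(G)\le\sigma(G)$, see~\cite{Tu1}. In the other direction, building
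on Proulx's classification of the toroidal groups~\cite{Pr},
Tucker~\cite{Tu2} proved that
\begin{equation}\label{eq.Tucker}
   \ga(G)\ge 1+|G|/168 \qquad\text{whenever } \ga(G)>1 .
\end{equation}
Together with the work of Conder~\cite{Co}, this gives
$\ga(S_n)=1+n!/168$ for $n\ge168$. The optimal embedding comes from an
action in which the odd permutations reverse the orientation.

A non-abelian simple group $G$ has no such action. If $G\ne A_5$, then
Hurwitz's theorem gives $\sigma(G)\ge1+|G|/84$, with equality exactly
when $G$ is a \emph{Hurwitz group}, that is, a quotient of the
$(2,3,7)$ triangle group. Many simple groups are Hurwitz groups. This
was shown for $A_n$ with $n\ge168$ by Conder~\cite{Co}, and for most
families of classical groups of large rank by Lucchini, Tamburini and
Wilson~\cite{LT,LTW}. Macbeath~\cite{Mac} showed that $\PSL_2(q)$ is a
Hurwitz group precisely when $q=7$, or $q$ is a prime congruent to
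$\pm1$ modulo $7$, or $q=p^3$ for a prime $p\not\equiv0,\pm1\bmod7$.
For these groups the results above give
\[
   1+|G|/168\ \le\ \ga(G)\ \le\ 1+|G|/84 .
\]
As far as we know, this factor of two has not been reduced for any
infinite family of simple groups. To do so one has to understand
embeddings without symmetry. We close the gap for all the families
just mentioned, and find that both ends of the interval occur.

\subsection*{The genus of alternating and classical groups}
Our first result determines the genus asymptotically for all finite
simple groups of large rank.

\begin{theorem}\label{thm.large}
There is an absolute constant $N$ with the following property. Let
$n\ge N$, and let $G$ be either $A_n$ or a simple classical group whose
natural module has dimension $n$, over any finite field. Then
\[
   \frac1{168}\ \le\ \frac{\ga(G)-1}{|G|}\ \le\ \frac1{168}+\frac{50}{n}.
\]
Moreover $\sigma(G)=1+|G|/84$, so that $\sigma(G)/\ga(G)\to2$ as
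$n\to\infty$.
\end{theorem}

Our second result shows that for $\PSL_2(q)$ the Hurwitz bound
survives without any symmetry assumption.

\begin{theorem}\label{thm.PSL}
Let $G=\PSL_2(q)$, where $q$ is a sufficiently large prime power. Then
$\ga(G)\ge1+|G|/84$. In particular, if $G$ is a Hurwitz group then
\[
   \ga(G)=\sigma(G)=1+|G|/84 .
\]
\end{theorem}

\begin{example}
The group $A_n$ has genus $(1+O(1/n))\,n!/336$. For every large prime
$p\equiv\pm1\bmod7$, the group $\PSL_2(p)$ has genus $1+p(p^2-1)/168$.
\end{example}

We do not compute the thresholds in these theorems, nor the exact
genus in Theorem~\ref{thm.large}.

Both proofs concern Cayley graphs which embed symmetrically in a
\emph{non-orientable} surface, and the number of faces that must be
given up to make the embedding orientable. (For graphs in the
projective plane this question was studied in~\cite{FHRR}.) In large
rank we construct generators for which the loss is negligible. Here we
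use the handles and prime cycles of Higman and Conder~\cite{Co}, and
their linear version from~\cite{LTW}. The new feature is that our
diagrams are almost bipartite. For $\PSL_2(q)$, traces force the
surface to be a congruence surface, and its spectral gap makes the
loss too large.

\subsection*{Organization}
Section~\ref{sect.pre} collects facts on embeddings, traces and
classical groups. The generators for groups of large rank are
constructed in Section~\ref{sect.large}, and the Cayley graphs of
$\PSL_2(q)$ are analysed in Section~\ref{sect.PSL}. The two theorems
are deduced in Section~\ref{sect.proofs}.

\section{Preliminaries}\label{sect.pre}
Groups act on the right, and $g^h=h^{-1}gh$. For embeddings of graphs
we refer to~\cite{GT,MT}.

\subsection{Embeddings of Cayley graphs}
The graph $\Cay(G,S)$ has vertex set $G$ and edges $\{g,sg\}$ for
$s\in S$. Deleting or contracting edges does not increase the genus.
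So in computing $\ga(G)$ we may assume that $S$ is \emph{irredundant},
meaning that no proper subset generates $G$. A generator which occurs
in a relator then occurs in it at least twice.

An embedding of least genus is cellular, and is described by a cyclic
ordering, or \emph{rotation}, of the edges at each vertex. Two
consecutive edges at a vertex form a \emph{corner}. If the valency is
$d\ge3$, then a pair of edges forms at most one corner, and each face
spells a relator without backtracking. An embedding of genus $g$ with
$F$ faces satisfies
\begin{equation}\label{eq.Euler}
   2g-2=(d/2-1)|G|-F .
\end{equation}

\subsection{Triples of involutions}\label{sect.triples}
For $m\in\{7,8\}$ let
\[
 \Gamma_m=\gen{a,b,c : a^2=b^2=c^2=(ac)^2=(ab)^3=(bc)^m=1}.
\]
This is the group generated by the reflections in the sides of a
triangle in the hyperbolic plane $\HH$ with angles $\pi/2,\pi/3,\pi/m$.
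Its orientation-preserving subgroup $\Gamma_m^+$ is generated by
$x=ac$ and $y=ba$.

An \emph{$m$-triple} of a finite group $G$ is a generating triple of
involutions $(a,b,c)$ such that $ac,ab,bc$ have orders $2,3,m$. The
cycles of its Cayley graph which use only two generators are called
\emph{standard}. Each edge lies on two standard cycles, and their
total number is
\begin{equation}\label{eq.standard}
   \Bigl(\frac14+\frac16+\frac1{2m}\Bigr)|G|\le\frac{41}{84}|G|,
   \qquad\text{with equality for } m=7 .
\end{equation}
A system of rotations is the same as a function
$\ep\colon G\to\{\pm1\}$: the rotation at $g$ is $(a,b,c)$ or $(a,c,b)$
according to the sign $\ep(g)$. Call an edge \emph{twisted} if its two
ends have the same sign. A standard cycle bounds a face if and only if
it has no twisted edge.

\begin{lemma}\label{lem.round}
Let $(a,b,c)$ be a $7$-triple of $G$. Let $B=B^+\sqcup B^-$ be a
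non-empty subset of a finite $G$-set. Suppose that each of $a,b,c$
sends all but at most $8$ points of $B$ to points of $B$ of the
opposite sign. Then
\[
   \ga(G)\le1+|G|/168+24|G|/|B| .
\]
\end{lemma}

\begin{proof}
We use the random ordering device of min-wise hashing~\cite{Br}. Order
the $G$-set uniformly at random, and let $\ep(g)$ be the sign of the
point $\beta\in B$ for which $\beta g$ comes first.

Fix $s\in\{a,b,c\}$, and let $B_s$ be the set of $\beta\in B$ such that
$\beta s$ lies in $B$ and has the opposite sign. Then $B_s$ is
$s$-invariant and omits at most $16$ points of $B\cup Bs$. If the first
point of $(B\cup Bs)g$ lies in $B_sg$, then $\ep(sg)=-\ep(g)$. Hence
each edge is twisted with probability at most $16/|B|$, and some $\ep$
has at most $24|G|/|B|$ twisted edges. For this $\ep$ we have
$F\ge41|G|/84-48|G|/|B|$. Now apply~\eqref{eq.Euler}.
\end{proof}

\subsection{Orders and traces}\label{sect.traces}
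The order of a non-trivial element of $\PSL_2(q)$ is determined by the
trace of a lift to $\SL_2(q)$, see for example~\cite[\S3.1]{Ga}. By
\cite[Theorem~1]{Mac}, every triple of elements of $\FF_q$ has the form
$(\tr X,\tr Y,\tr XY)$ with $X,Y\in\SL_2(q)$. If this triple is
$(0,\pm1,\tau)$, then
\begin{equation}\label{eq.comm}
   \tr XYX^{-1}Y^{-1}=\tau^2-1 .
\end{equation}
The matrix $T=XY-YX$ satisfies $\tr T=\tr XT=\tr YT=0$ and
$\det T=3-\tau^2$. So if $\tau^2\ne3$, it represents an involution of
$\PGL_2(q)$ which inverts both $X$ and $Y$.

\subsection{Classical groups}\label{sect.classical}
Let $V$ be a finite vector space with either the zero form or a
non-degenerate hermitian, symplectic or quadratic form. As usual,
quadratic spaces of odd dimension are taken in odd characteristic
only. Write $\Cl(V)$ for the derived group of the isometry group. For
$\dim V\ge7$ it is quasisimple, and its central quotient is the
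corresponding simple group. We need two facts.

First, $\Cl(V)$ is generated by the unipotent radicals of any two
opposite proper parabolic subgroups. Second, a simple classical group
of dimension $n\ge7$ is generated by $n+1$ conjugates of any involution
\cite[Theorem~4.2]{GS}. Consequently $\Cl(V)$ is generated by
$\dim V+1$ conjugates of any non-central involution.

\section{The extended triangle group and groups of large rank}
\label{sect.large}
In this section $\Gamma=\Gamma_7$. We put
\[
   x=ac,\qquad y=ba,\qquad w=xb,\qquad E=\gen{x,b}.
\]
Then $bxb=yxy^{-1}$, and $\Gamma$ has the presentation
\begin{equation}\label{eq.pres}
   \gen{x,y,a : x^2=y^3=(xy)^7=a^2=(xa)^2=(ya)^2=1}.
\end{equation}
The element $x$ is the half-turn about the right-angled vertex of the
triangle, and $b$ is the reflection in the hypotenuse. So $w$ is a
glide reflection whose axis $\Lambda$ contains the altitude from that
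vertex, and $E$ is an infinite dihedral group preserving $\Lambda$.

\subsection{Handles}

\begin{defn}
A \emph{handle} in a $\Gamma$-set is a point $\al$ which is fixed by
$x$ and $bxb$ but not by $y$. Then $\al b$ is also a handle. We call
$\al$ \emph{symmetric} if $\al b=\al$, and otherwise we call
$\{\al,\al b\}$ a \emph{pair of handles}.
\end{defn}

If $A$ is a set of handles, then $x$ fixes $A\cup Ay$ pointwise. Also
$A\cap Ay=\emptyset$, since otherwise $x$ would fix all three points of
a cycle of $y$, and $xy$ would have a cycle of length $3$.

A $\Gamma$-set $\Om$ gives a linear action on
$V=\bigoplus_{\omega\in\Om}V_\omega$, where along each orbit the
$V_\omega$ are copies of one space, and $\Gamma$ permutes the copies.
A linear map is \emph{supported on} $A\subseteq\Om$ if it preserves
$\bigoplus_{\omega\in A}V_\omega$ and is the identity on the other
summands.

\begin{lemma}\label{lem.join}
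Let $A$ be a set of handles of $\Om$. Let $u$ be a permutation of
$\Om$, or a linear map of $V$, which is supported on $A$, commutes with
$b$ and satisfies $u^2=1$. Then $x'=uu^yx$, $y$ and $a$ satisfy the
relations~\eqref{eq.pres}. In the new action $b$ is unchanged and $w$
becomes $uu^yw$.
\end{lemma}

\begin{proof}
The elements $u,u^y,x$ commute, so $x'^2=1$. As $u^y=u^a$, the element
$a$ commutes with $x'$. Finally $x'y=u^y(xy)u^y$ is conjugate to $xy$.
\end{proof}

We may thus \emph{join} two symmetric handles, using $u=(\al\ \al')$,
or two pairs of handles, using $u=(\al\ \al')(\al b\ \al'b)$. Since $x$
is changed only at its fixed points, joining two transitive
$\Gamma$-sets gives a transitive $\Gamma$-set.

For a transitive $\Gamma$-set $R$ with a symmetric handle, let
$\widetilde R=R\times\{\pm1\}$, where each of $a,b,c$ changes the sign.
This set is transitive, and each symmetric handle of $R$ lifts to a
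pair of handles.

\subsection{Building blocks}
Let $P$ be the set of non-zero vectors of $\FF_{13}^2$ modulo the group
of scalars $\mu=\{\pm1,\pm5\}$, so that $|P|=42$. Define
\[
 (i,j)x=(i,-j),\qquad (i,j)y=(-j,i-j),\qquad (i,j)a=(j,i).
\]
Then $(i,j)xy=(j,i+j)$, and the seventh power of this map is the scalar
$8\in\mu$. The other relations in~\eqref{eq.pres} are immediate. We
have
\[
   (i,j)b=(i-j,-j),\qquad (i,j)w=(i+j,j).
\]
The action is transitive, because $w$ and $w^a$ generate $\SL_2(13)$.
For $k=0,1,2$ the point $\al_k=(2^k,0)$ is a symmetric handle. Its
\emph{layer} is
\[
   L_k=\{\al_k\}\cup\{(i,2^k):i\in\FF_{13}\}.
\]
The three layers are $E$-invariant and partition $P$. They are permuted
by the automorphism of $P$ given by the scalar $2$. On $L_k$, the
element $w$ fixes $\al_k$ and has a $13$-cycle through $\al_ky$. (A
block of $42$ points with three handles also underlies Conder's
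construction.)

\begin{lemma}\label{lem.R}
There are transitive $\Gamma$-sets $R_{91}$ and $R_{78}$, of sizes $91$
and $78$, each with a symmetric handle.
\end{lemma}

\begin{proof}
The elements of order $7$ in $\SL_2(13)$ are those of trace $7$, $8$ or
$10$. Take $X,Y$ with trace triple $(0,1,\tau)$, where $\tau=7$ or
$10$. Their images generate a perfect subgroup of $\PSL_2(13)$ of order
divisible by $7$, which must be the whole group. By
\S\ref{sect.traces}, there is a homomorphism
$\Gamma\to\PGL_2(13)\times\{\pm1\}$ sending $x,y,a$ to
$(X,1),(Y,1),(T,-1)$. Its image has order $2184$.

By~\eqref{eq.comm}, the commutator $w^2=xyxy^{-1}$ has trace $9$ or $8$
respectively, and hence order $6$ or $7$. So the image of $E$ is
dihedral of order $24$ or $28$. Take the action on its cosets. The
trivial coset is fixed by $E$, and is not fixed by $y$ since
$\Gamma=\gen{E,y}$.
\end{proof}

\begin{lemma}\label{lem.Q}
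For every sufficiently large $k$ there is a finite transitive
$\Gamma$-set $Q_k$ with a symmetric handle $\al$, such that $w^k$ acts
trivially and the $w$-cycle through $\al y$ has length $k$.
\end{lemma}

\begin{proof}
The lines $\Lambda$ and $\Lambda a$ are distinct and cross at the
right-angled vertex. They are not perpendicular, because the triangle
is not isosceles. So their two pairs of endpoints are disjoint and not
harmonic. Realize $\Gamma$ in $\PGL_2(K)$, where $K$ is a number field
over which these four points are defined. Modulo all but finitely many
primes of $K$, the representation is defined and the two pairs remain
disjoint and not harmonic.

The ratio of the eigenvalues of $w$ is not a root of unity. By
Schinzel's theorem on primitive divisors~\cite{Sch}, for every large
$k$ this ratio has multiplicative order exactly $k$ modulo some prime
of $K$. Different $k$ give different primes, so for large $k$ the prime
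is not one of the exceptions. Reduce modulo this prime, denote images
by bars, and let $Q_k$ be the set of cosets of $\bar E$ in
$\bar\Gamma$, with $\al=\bar E$.

The element $\bar w$ has order $k$. The stabilizer of $\al y=\al a$ is
$\bar E^a$, which preserves the second pair of points. A non-trivial
power of $\bar w$ in $\bar E^a$ would fix both points of the first pair
and interchange those of the second. This would make the pairs
harmonic. So the cycle through $\al y$ has length $k$, and in
particular $\al y\ne\al$.
\end{proof}

\begin{lemma}\label{lem.J}
There is a finite transitive $\Gamma$-set $J$ having both a symmetric
handle and a pair of handles.
\end{lemma}

\begin{proof}
A fundamental domain for $E$ contains a half-plane $H$. Let
$h\in\Gamma$ be a high power of a hyperbolic element with both fixed
points inside the ideal boundary of $H$. Then $h$ maps the complement
of $H$ into $H$, and the ping-pong lemma gives $\gen{E,E^h}=E*E^h$. The
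subgroup $D=\gen{x,bxb}$ of $E$ does not contain $b$, so
$b^h\notin\gen{E,D^h}$.

By Scott's theorem~\cite{Sc}, every finitely generated subgroup of a
finite extension of a surface group is an intersection of subgroups of
finite index. Choose $\Gamma'\le\Gamma$ of finite index containing $E$
and $D^h$ but not $b^h$, and let $J=\Gamma'\backslash\Gamma$. The point
$\Gamma'$ is fixed by $E$, and the point $\Gamma'h^{-1}$ is fixed by
$D$ but not by $b$. If $y$ fixed either point, then the normal subgroup
$\Gamma^+$ would act trivially on $J$. Since $b$ has a fixed point,
this would give $|J|=1$, a contradiction.
\end{proof}

\subsection{Almost bipartite diagrams}
A \emph{spare layer} in a $\Gamma$-set is an $E$-invariant subset which
is $E$-isomorphic to $L_0$, in such a way that $\al_0$ and $\al_0y$
correspond to $\al$ and $\al y$ for a symmetric handle $\al$.

\begin{prop}\label{prop.diagram}
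For every sufficiently large prime $\ell$ there is a constant
$n_0(\ell)$ such that, for all $n\ge n_0(\ell)$, there is a transitive
$\Gamma$-set $\Om$ of size $n$ with the following properties.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item $\Gamma$ acts by even permutations.
\item $w$ has one cycle of length $\ell$, and its other cycles are
shorter. The support $Z$ of this cycle satisfies
$\ell+3\le|Z\cup Zy|<2\ell$.
\item $\Om$ contains $200$ disjoint spare layers.
\item There is a subset $B=B^+\sqcup B^-$, disjoint from these layers,
with $|B|\ge n-n_0(\ell)$, such that each of $a,b,c$ sends all but at
most $8$ points of $B$ to points of $B$ of the opposite sign.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\gcd(78,91,84)=1$, every large $n$ can be written as
\[
   n=|J|+400\cdot42+|Q_{\ell-13}|+78i+91j+84t
\]
with $0\le i\le83$, $2\le j\le85$ and $t\ge1$.

Form a row of $400$ copies of $P$ by joining the handle $\al_1$ of each
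copy to the handle $\al_0$ of the next. Join the handle $\al_0$ of the
first copy to the symmetric handle of $J$. In the same way form a
second row of $t$ copies of $\widetilde P$, always matching points of
equal sign, and join its first copy to the pair of handles of $J$. To
distinct handles $\al_2$ of the first row join one copy of
$Q_{\ell-13}$, $i$ copies of $R_{78}$ and $j$ copies of $R_{91}$.

If $a$ is now an odd permutation, omit two copies of $R_{91}$, and
instead join one copy of $\widetilde R_{91}$ to the pair over $\al_1$
at the far end of the second row. This preserves $n$. It makes $a$
even, since $a$ acts on $\widetilde R_{91}$ as a product of $91$
transpositions. As $\Gamma^+$ is perfect, (i) follows.

At most $169$ handles $\al_2$ of the first row have been used, which
gives (iii). For (iv), let $B$ be the second row with its signs. The
elements $a$ and $b$ preserve $B$ and change the sign. So does $c=xa$,
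except at no more than four points at each end of the row.

For (ii), divide $\Om$ into pieces: the layers of the copies of $P$,
the preimages of the layers in the copies of $\widetilde P$, and the
other blocks taken whole. Before the joins, each piece is
$E$-invariant. Each join links two pieces, and only $J$ takes part in
more than one join. So, outside $Q_{\ell-13}$ and the layer $L_2$
joined to it, the cycles of $w$ have length at most
$\max(|J|+42,\,210)$. This is less than $\ell$ when $\ell$ is large.

In $Q_{\ell-13}\cup L_2$ the join merges two fixed points of $w$ into a
$2$-cycle, and merges cycles of lengths $\ell-13$ and $13$ into an
$\ell$-cycle. The other cycle lengths there divide $\ell-13$. In the
relevant copy of $P$, the set $Z$ consists of the points $(*,4)$ and
$Zy$ consists of the points $(-4,*)$. Four of the latter lie in $Z$ and
nine do not. This proves (ii).
\end{proof}

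\subsection{Generation}

\begin{lemma}\label{lem.alt}
Let $\Om$ be as in Proposition~\ref{prop.diagram}, possibly as one
orbit of a larger $\Gamma$-set. Let $s$ be a permutation or an
invertible linear map supported on a set $M$ of fixed points of $x$,
where $M\cap Z=\emptyset$. If $H=\gen{sx,y,a}$ contains the
$\ell$-cycle $\zeta$ of $w$, then $H\ge\Alt(\Om)$.
\end{lemma}

\begin{proof}
The group $\gen{\zeta,\zeta^y}$ is transitive on $Z\cup Zy$. It is
primitive, since its degree is less than $2\ell$. By Jordan's theorem
on prime cycles with three fixed points, it is $\Alt(Z\cup Zy)$. Let
$I\subseteq\Om$ be maximal subject to $Z\subseteq I$ and
$\Alt(I)\le H$.

Conjugating by $y$, $b$ and $sx$, we see that $H$ contains the
alternating groups on $Iy$, $Ib$ and $(I\setminus M)x$. Each of these
sets meets $Z$: indeed $Zy$ meets $Z$, while $b$ and $x$ invert $w$ and
so preserve $Z$. The alternating groups on two intersecting sets of
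size at least $3$ generate the alternating group on the union. Hence
all three sets lie in $I$. As $x$ fixes $M$ pointwise, $I$ is
$\Gamma$-invariant, and $I=\Om$.
\end{proof}

\begin{prop}\label{prop.gen}
There is an absolute constant $N_0$ such that the following holds for
$n\ge N_0$. If $G$ is $A_n$ or a simple classical group of dimension
$n$, then $G$ has a $7$-triple satisfying the hypothesis of
Lemma~\ref{lem.round} with $|B|\ge n/2-N_0$.
\end{prop}

\begin{proof}
Any epimorphism from $\Gamma$ to a non-abelian simple group gives a
$7$-triple. For $A_n$, fix $\ell$ and take $\Om$ from
Proposition~\ref{prop.diagram}. The cycle $\zeta$ is a power of $w$, so
Lemma~\ref{lem.alt} with $s=1$ shows that $\Gamma$ maps onto $A_n$.

For the classical groups, fix a set $\Om_1$ given by
Proposition~\ref{prop.diagram} for a prime $\ell_1>13$, with $|\Om_1|$
odd. Then fix a prime $\ell>|\Om_1|$. Let $U$ be a non-degenerate line
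in the unitary case, a line in the linear case, and a hyperbolic plane
otherwise. Since $|\Om_1|$ is odd, the natural module $V$ is an
orthogonal sum of copies of $U$ and exactly $|\Om_1|$ copies of a space
$W$ of dimension $1$ or $2$. Explicitly, $W=U$ unless $V$ is
orthogonal. In the orthogonal case $W$ is a line of suitable
discriminant if $n$ is odd, and a plane of the same type as $V$ if $n$
is even.

Index the copies of $W$ by $\Om_1$. Index the copies of $U$ by a set
$\Om$ given by Proposition~\ref{prop.diagram} for $\ell$. Then $\Gamma$
acts on $V$ through the perfect group
$\Alt(\Om)\times\Alt(\Om_1)\le\Cl(V)$.

Let $V_0$ be the orthogonal sum of eight copies of $U$ and one copy of
$W$. Its dimension is between $9$ and $18$, so by
\S\ref{sect.classical} the group $\Cl(V_0)$ is generated by involutions
$u_1,\dots,u_{19}$. Call a sequence of eight distinct points of $\Om$
and one point of $\Om_1$ a \emph{slot}. The sum of the corresponding
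summands is identified with $V_0$. Choose disjoint slots
$A_1,\dots,A_{19}$ consisting of handles of spare layers, and let $u$
act as $u_j$ on $A_j$ and trivially elsewhere. Put $s=uu^y$. By
Lemma~\ref{lem.join}, the group $H=\gen{sx,y,a}\le\Cl(V)$ is a quotient
of $\Gamma$. We show in three steps that $H=\Cl(V)$.

\emph{Step 1: $H$ contains $\Alt(\Om)\times\Alt(\Om_1)$ and $s$.}
The nine layers belonging to $A_j$ carry $14$ copies of $V_0$. The
element $sw\in H$ acts as $u_j$ on one copy. It permutes the other $13$
cyclically, and its thirteenth power acts as $u_j$ on each. Outside
these layers $sw$ agrees with $w$. Hence $w^{26}=(sw)^{26}\in H$. A
power of this element is the $\ell$-cycle in $\Om$, so
$\Alt(\Om)\le H$ by Lemma~\ref{lem.alt}. It follows that $H$ contains
the restriction of $w^{26}$ to $\Om_1$, and the same lemma gives
$\Alt(\Om_1)\le H$. In particular $x\in H$, and so $s\in H$.

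\emph{Step 2: for every slot $A$, the group $H$ contains the copy of
$\Cl(V_0)$ supported on $A$.}
The element $s$ is supported on the $38$ disjoint slots $A_j$ and
$A_jy$, on which it acts as $u_j$. Given $i$ and $j$, Step~1 provides
two $H$-conjugates of $s$ which act on $A$ as $u_i$ and $u_j$, and
whose supports are otherwise disjoint. Their commutator is $[u_i,u_j]$,
supported on $A$. So the intersection of $H$ with this copy of
$\Cl(V_0)$ contains every $[u_i,u_j]$ and is normalized by every $u_i$.
As $\Cl(V_0)$ is perfect, the claim follows.

\emph{Step 3: $H=\Cl(V)$.}
In the linear case, Step~2 gives all the elementary matrices in one row
and in the corresponding column, and these generate $\SL(V)$. In the
other cases, fix seven points of $\Om$ and a hyperbolic pair $e,f$ in
the sum of their summands. The unipotent radical of the stabilizer of
$\gen e$ maps onto the additive group $\gen{e,f}^\perp$, and the kernel
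consists of transvections with centre $\gen e$. For each slot
containing the seven points, the corresponding copy of $\Cl(V_0)$
contains this kernel and covers $V_0\cap\gen{e,f}^\perp$. These
subspaces span $\gen{e,f}^\perp$, so $H$ contains the whole radical.
The same holds for $\gen f$, and \S\ref{sect.classical} gives
$H=\Cl(V)$.

Finally, $G$ acts on the set of subspaces of $V$. The set
$B\subseteq\Om$ avoids the support of $s$, so the new generators move
the subspaces $V_\omega$ with $\omega\in B$ as the old ones did. These
subspaces form the required set.
\end{proof}

\section{Cayley graphs of $\PSL_2(q)$}\label{sect.PSL}
In this section $G=\PSL_2(q)$ with $q\ge7$, and $x,y,a,b,c$ denote
elements of $G$. We repeatedly use that $G$ is simple, has trivial
centre, and is not a quotient of a spherical triangle group or of a
Euclidean plane crystallographic group.

\subsection{Short relations}
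If $G=\gen{x,y}$, then
\begin{equation}\label{eq.two}
 xy^ixy^j=1\ \Rightarrow\ (xy^i)^2=y^{i-j}=1,\qquad
 xy^ix^{-1}y^j=1\ \Rightarrow\ y^i=y^j=1 .
\end{equation}
In the first case $(xy^i)^2=y^{i-j}$ is central, and in the second
$\gen{y^i}=\gen{y^j}$ is normal.

\begin{lemma}\label{lem.23}
Let $G=\gen{x,y}$, where $y$ has order $3$ and either $x$ or $xy$ is an
involution. Then $\Cay(G,\{x,y\})$ has genus at least $1+|G|/84$.
\end{lemma}

\begin{proof}
Contract the $y$-triangles and merge parallel edges. The result does
not change when $x$ is replaced by $yx$, so we may assume that $x^2=1$.
Put $L=xy$ and $R=xy^{-1}$. It suffices to show that no positive word
in $L,R$ of length between $1$ and $6$ is trivial. For then the
contracted graph is cubic, has $|G|/3$ vertices and has girth at least
$7$, so that $2g-2\ge(\frac12-\frac13-\frac17)|G|$.

The elements $L,R$ generate $G$ and have order at least $7$. A relation
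$L^iR^j=1$ makes $L^i$ and $R^j$ central, so it does not occur.
By~\eqref{eq.two}, a relation $L^iRL^jR=1$ forces $i=j$. Up to cyclic
permutation and interchange of $L$ and $R$, the remaining words are
\[
   (LR)^2,\qquad (LR)^3,\qquad (L^2R)^2,\qquad L^2R^2LR .
\]
Lift $L$ and $R$ to $XY$ and $X^{-1}Y^{-1}$, both of trace $\tau$. Then
\[
 \tr LR=\tau^2-1,\quad \tr L^2R=\tau(\tau^2-2),\quad
 \tr L^2R^2=(\tau^2-1)(\tau^2-2).
\]
The four relations give respectively $\tr LR=0$, $\tr LR=\pm1$,
$\tr L^2R=0$ and $\tr L^2R^2=\pm\tr LR$. In each case
$\tau^2\in\{0,1,2,3\}$, so $L$ has order at most $6$, a contradiction.
\end{proof}

\subsection{Generating sets of small genus}
The next statement is of the kind established in~\cite{Pr,Tu2} for
arbitrary groups. We give a direct proof for $G$.

\begin{prop}\label{prop.sets}
If $S$ is irredundant and $\Cay(G,S)$ has genus less than $1+|G|/84$,
then $S$ forms a $7$-triple or an $8$-triple.
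\end{prop}

\begin{proof}
The valency $d$ is at least $3$. Take an embedding of least genus.
By~\eqref{eq.Euler} we have $F>\kappa|G|$, where $\kappa=d/2-43/42$.
This has two consequences. First, at some vertex the lengths
$f_1,\dots,f_d$ of the faces at the corners satisfy
\begin{equation}\label{eq.vertex}
   1/f_1+\dots+1/f_d>\kappa .
\end{equation}
Second, if the corners are given weights whose sum at each vertex is at
most $\kappa$, then some face has total weight less than $1$.

Call a corner \emph{pure} if its two edges belong to the same
generator, and \emph{mixed} otherwise. Triangles come only from
generators of order $3$, and each such generator gives at most one
triangular corner at a vertex. So the sum in~\eqref{eq.vertex} is at
most $7d/24$, which forces $d\le4$. If $d=4$ then $\kappa=41/42$, and
unless there are two generators of order $3$,
\begin{equation}\label{eq.four}
 \text{all } f_i\le5,\quad\text{or the $f_i$ are } 3,4,4,6 .
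\end{equation}
If there is no triangle at the vertex, then all $f_i=4$.

\smallskip
\emph{Case 1: four involutions.} Generators which are consecutive in
the rotation commute. So $G$ is a product of two commuting dihedral
groups, which is impossible.

\smallskip
\emph{Case 2: two involutions $a,b$ and a non-involution $y$.} Each of
$a,b$ forms a corner with a $y$-edge. A relator of length at most $5$
containing $a$ and $y$ has the form $ay^{\pm1}ay^j$, and shows that $a$
normalizes $\gen y$. This cannot happen for both $a$ and $b$. So the
$f_i$ are $3,4,4,6$, with the hexagon between $b$ and $y$, say. The
triangle lies between the two $y$-edges, so there is a quadrilateral
between $a$ and $b$. Then $a$ normalizes the proper subgroup
$\gen{b,y}$, which is impossible.

\smallskip
\emph{Case 3: two non-involutions $x,y$, not both of order $3$.} At
least two corners at the vertex are mixed. So by~\eqref{eq.four} some
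relator of length at most $5$ involves both generators, and one of
them, say $x$, occurs exactly twice. A relation $x^2y^j=1$ would make
$x^2$ central. Hence~\eqref{eq.two} gives $(xy)^2=1$, after replacing
$y$ by $y^{-1}$ if necessary.

By Lemma~\ref{lem.23} neither generator has order $3$, so all $f_i=4$.
By~\eqref{eq.two} the possible relators of length $4$ are $x^4$, $y^4$,
$(xy)^2$ and $(xy^{-1})^2$. The last two together define a Euclidean
group, so $(xy^{-1})^2\ne1$. The word $(xy)^2$ accounts for at most two
corners at a vertex. Hence $x^4=y^4=(xy)^2=1$, which is impossible.

\smallskip
\emph{Case 4: two elements $x,y$ of order $3$.} Give weight $1/3$ to
pure corners and $1/7$ to mixed corners. The sum at a vertex is at most
$20/21<\kappa$. A face of weight less than $1$ yields a relator with
four or six syllables, alternately $x^{\pm1}$ and $y^{\pm1}$. Four
syllables are excluded by~\eqref{eq.two}. Up to cyclic permutation, and
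inverting or interchanging the generators, the words with six syllables
are
\[
 (xy)^3,\qquad xyxyxy^{-1},\qquad xyxyx^{-1}y^{-1},\qquad
 x^{-1}yxy^{-1}xy .
\]
The first is Euclidean. The second makes $y^2=(xy)^3$ central. The
third gives $(xy)^x=(xy)^2$, so $\gen{xy}$ is normal. The fourth is the
braid relation for $y$ and $x^{-1}$. It makes $(yx^{-1})^3$ central,
hence trivial, and we are again in the Euclidean case.

\smallskip
From now on $d=3$ and $\kappa=10/21$.

\smallskip
\emph{Case 5: an involution $x$ and an element $y$ of order $m\ge3$.}
By Lemma~\ref{lem.23} we have $m\ge4$. A face containing $x$ spells a
word $xy^{i_1}\cdots xy^{i_k}$ with all $i_j\ne0$, of length
$k+\sum|i_j|$. If $k=2$, then its length is at least $10$
by~\eqref{eq.two}. So such a face has length at least $6$, and at least
$7$ if it has a pure corner. Each vertex has one pure corner. For
$m\ge7$ the sum in~\eqref{eq.vertex} is therefore at most
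$2/6+1/7=\kappa$.

For $m\le6$ we claim that such a face has length at least $8$, and at
least $9$ if $m=4$. This contradicts~\eqref{eq.vertex}, since both
$1/5+2/8$ and $1/4+2/9$ are less than $\kappa$.

Suppose that a shorter face has $k=3$. Then some exponent is $\pm1$. If
two exponents are congruent to $i$ modulo $m$ and the third is $j$,
then $(xy^i)^3=y^{i-j}$ is central. This gives $(xy)^3=1$, which is
impossible for $m\le6$. Otherwise the exponents are congruent to $1$,
$-1$ and $\pm2$. Then $y^2$ is conjugate to $x$, and one of
$yxy^{-1}$, $y^{-1}xy$ lies in the dihedral group $\gen{x,y^2}$, which
is therefore normal.

It remains to exclude $k=m=4$ with all exponents $\pm1$. Up to symmetry
there are four sign patterns. The pattern $(++++)$ is Euclidean,
$(+++-)$ makes $y^2$ central, and $(++--)$ makes $(xy)^2$ central. For
$(+-+-)$, consecutive conjugates of $x$ under $\gen y$ commute, so the
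normal closure of $x$ is soluble as in Case~1.

\smallskip
\emph{Case 6: three involutions $a,b,c$.} Up to renaming, the only
possible relators of length at most $6$ which involve all three are
$(abc)^2$ and $abacbc$. The first is Euclidean, and the second makes
$\gen{ac}$ normal. If no two generators commute, then
\eqref{eq.vertex} forces $(ab)^3=(bc)^3=(ca)^3=1$, which is Euclidean.
So we may assume that $ac=ca$. Let $l\le m$ be the orders of $ab$ and
$bc$, so that $1/l+1/m<1/2$.

We claim that there is no relation $bv_1\cdots bv_k=1$, with
$v_i\in\{a,c,ac\}$ not all equal, in any of the following situations:
\begin{equation}\label{eq.dagger}
 \text{all but one $v_i$ are equal};\qquad k\le3;\qquad
 k=4\text{ and all }v_i\in\{a,c\}.
\end{equation}
In the first situation $G$ would be dihedral. Up to symmetry, this
leaves the sequences $(a,c,ac)$, $(a,a,c,c)$ and $(a,c,a,c)$. The first
gives $cbc\in\gen{a,b}$, so $\gen{a,b}$ is normal. In the second,
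$(ba)^2=(cb)^2$ generates a non-trivial cyclic normal subgroup. In the
third, the dihedral groups $\gen{a,bab}$ and $\gen{c,bcb}$ commute and
generate a normal subgroup. This proves the claim.

Suppose that $(l,m)\ne(3,7),(3,8)$. Put
\[
 (A,C)=\Bigl(\frac14,\frac{17}{84}\Bigr)\ \text{ if } l\ge4,\qquad
 (A,C)=\Bigl(\frac13,\frac5{42}\Bigr)\ \text{ if } l=3 .
\]
Then $lA\ge1$ and $mC\ge1$. Give weights $A/2$, $C/2$ and $1/4$ to the
corners $ab$, $bc$ and $ac$. These add up to $\kappa$, so some face has
weight less than $1$. It spells $bv_1\cdots bv_k$ with $k\ge2$, where
the $v_i$ are non-empty alternating words in $a,c$. Their contributions
to the weight are as follows.
\[
\begin{array}{c|cccccc}
 v_i & a & c & ac,\ ca & cac & aca & \text{longer}\\ \hline
 \text{weight} & A & C & 10/21 & C+1/2 & A+1/2 & \ge41/42
\end{array}
\]
As $k\ge2$, no longer word occurs, so each $v_i$ has value $a$, $c$ or
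$ac$ in $G$. These values are not all equal, because $lA\ge1$,
$mC\ge1$, and $bac$ has order at least $3$ (otherwise $ac$ is central).

If $l\ge4$, then each $v_i$ weighs more than $1/5$. So $k\le4$, and if
$k=4$ then all $v_i$ are single letters. If $l=3$, then at most two
$v_i$ have a value other than $c$. When there are two, either both are
the letter $a$ and $k\le4$, or they weigh at least $34/42$ together and
$k\le3$. In every case we are in one of the
situations~\eqref{eq.dagger}, a contradiction.
\end{proof}

\subsection{The surface of a triple}
Let $(a,b,c)$ be an $m$-triple of $G$, where $m\in\{7,8\}$. The kernel
of $\Gamma_m\to G$ is torsion-free, and the quotient of $\HH$ by it is
a closed hyperbolic surface $\Sigma$, tiled by $|G|$ triangles. The
Cayley graph is the dual graph of this tiling, and the standard cycles
bound its faces in $\Sigma$. Since $G$ has no subgroup of index $2$,
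the surface $\Sigma$ is non-orientable. Its orientable double cover
$\Sigma^+$ corresponds to the kernel of the epimorphism
$\Gamma_m^+\to G$.

\begin{lemma}\label{lem.arith}
The least positive Laplace eigenvalue of $\Sigma^+$ is greater than
$0.238$. As $q\to\infty$, the injectivity radius of $\Sigma$ tends to
infinity, uniformly in the triple.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic of $\FF_q$, and let
$\theta=2\cos(\pi/m)$. Lift the generators of $\Gamma_m^+$ to
$X,Y\in\SL_2(\mathbb R)$ with trace triple $(0,1,\theta)$. The ring
$\mathcal O=\mathbb Z[\theta][X,Y]$ is free over $\mathbb Z[\theta]$
with basis $1,X,Y,XY$, and its multiplication table depends only on the
trace triple. The corresponding generators of $G$ have lifts with trace
triple $(0,1,\tau)$, where $\tau$ is a root modulo $p$ of the minimal
polynomial of $\theta$. So $\Gamma_m^+\to G$ is induced by a ring
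homomorphism $\mathcal O/p\mathcal O\to M_2(\FF_q)$.

By Takeuchi~\cite{Ta}, the group $\Gamma_m^+$ contains
$\mathcal M^1/\{\pm1\}$ with finite index, where $\mathcal M^1$ is the
norm one group of a maximal order $\mathcal M$ in a quaternion division
algebra over $\mathbb Q(\cos(2\pi/m))$. This algebra lies in
$\mathbb Q\mathcal O$, so $e\mathcal M\subseteq\mathcal O$ for some
integer $e\ge1$. Hence the principal congruence subgroup of
$\mathcal M^1$ of level $ep$ maps trivially to $G$. By the
Jacquet--Langlands correspondence~\cite{JL} and the theorem of Blomer
and Brumley~\cite{BB}, every positive Laplace eigenvalue for such a
congruence subgroup is at least $1/4-(7/64)^2>0.238$. The same is then
true for $\Sigma^+$.

We have $|G|\le|\mathcal O/p\mathcal O|\le p^{16}$, so $p\to\infty$
with $q$. If a hyperbolic element $g\in\Gamma_m^+$ maps trivially to
$G$, then $p$ divides the norm of the non-zero algebraic integer
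$(\tr g)^2-4$. There are only finitely many conjugacy classes of
bounded translation length. So the systole of $\Sigma^+$, and with it
that of $\Sigma$, tends to infinity.
\end{proof}

Next we show that non-standard faces are negligible. The idea of
re-embedding a disc inside a face is familiar from the theory of
embeddings of large edge-width~\cite{MT}.

\begin{lemma}\label{lem.long}
The Cayley graph of an $m$-triple has an orientable embedding of least
genus in which only $o(|G|)$ faces are not bounded by standard cycles,
as $q\to\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.arith} there is a function $\rho=\rho(q)\to\infty$
such that every cycle of length at most $\rho$ bounds a disc in
$\Sigma$. Among the orientable embeddings of least genus, let $\Pi$
have the most standard faces. We show that its other faces have length
greater than $\rho$, so that there are at most $3|G|/\rho$ of them.

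Suppose that $W$ is a non-standard facial walk of length at most
$\rho$. It has a consecutive subwalk which is a cycle $Z$, starting and
ending at a vertex $v$. Let $e$ be the third edge at $v$. Either $W=Z$,
or $W$ enters and leaves $Z$ along $e$ and occupies both corners of $e$
at $v$.

Let $\Delta\subset\Sigma$ be the disc bounded by $Z$. Delete from $\Pi$
the vertices and edges lying in the interior of $\Delta$. The graph
stays connected, and the genus does not increase. If $W=Z$, or if $e$
was deleted, then $Z$ now bounds a face. Otherwise reverse the rotation
at $v$, after which $Z$ bounds a face. There were at most two faces at
$v$ before the reversal and there are at least two after it, so again
the genus does not increase. Now replace the face bounded by $Z$ with
$\Delta$. This gives an orientable embedding $\Pi'$ of the whole graph,
again of least genus.

Every standard face of $\Pi$ lying outside $\Delta$ survives in $\Pi'$.
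Indeed, if the rotation was reversed, such a face could not pass
through $v$, where both outer corners belonged to $W$. Moreover, all
the standard cycles in $\Delta$ bound faces of $\Pi'$. By maximality
they already bounded faces of $\Pi$.

At each vertex of $Z$ other than $v$, the corner formed by the two
edges of $Z$ belongs to $W$, and so not to a standard face in $\Delta$.
Hence the third edge at that vertex lies in $\Delta$. Thus at most one
edge leaves $\Delta$. This is impossible, since the graph has no bridge
and $\Sigma$ is not a sphere.
\end{proof}

\subsection{Twisted edges and the spectral gap}
The following estimate uses a test function depending on the distance
to a separating set, as in Buser's inequality~\cite{Bu} and its
refinement by Agol (see~\cite{Be}). We need to bound the number of
vertices of a separating graph, and not only its length.

\begin{prop}\label{prop.twist}
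Let $q$ be sufficiently large. For every $m$-triple of $G$ and every
$\ep\colon G\to\{\pm1\}$, at least $0.013|G|$ standard cycles contain a
twisted edge.
\end{prop}

\begin{proof}
Let $C\subset\Sigma$ be the graph formed by those sides of triangles
which are dual to twisted edges. Its vertices correspond to the
standard cycles containing a twisted edge. If a cycle of $C$ bounds a
disc, then changing the sign of $\ep$ on that disc removes the edges of
the cycle from $C$ and adds none. So we may assume that $C$ has no
contractible cycle. Let $C$ have $v$ vertices and $e$ edges. Standard
cycles have even length, so all degrees in $C$ are even, and $e\ge v$.

The triangles of $\Sigma^+$ are indexed by $G\times\{\pm1\}$, and
adjacent triangles have opposite signs. Let $\Sigma_\ep$ be the union
of the triangles $(g,\ep(g))$. Its boundary is the preimage of $C$, and
the deck transformation interchanges it with the closure of its
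complement. As $\Sigma^+$ is connected, $C$ is not empty.

Each edge of $C$ has length at most that of the hypotenuse, $h$, where
$\cosh h=\cot(\pi/3)\cot(\pi/m)$. Thus $h<0.621$ for $m=7$, and
$h<0.861$ for $m=8$. Let $A(r)$ be the area of the $r$-neighbourhood of
$C$. We claim that, for $0\le r\le2$,
\begin{equation}\label{eq.tube}
   A(r)\le2he\sinh r-2\pi(e-v)(\cosh r-1).
\end{equation}
By Lemma~\ref{lem.arith} we may assume that the injectivity radius
exceeds $10$. Then the closed ball $D$ of radius $r$ about a point $z$
meets each edge in a connected set, and $C\cap D$ is a forest. Its
number of components is
\[
   \#\{\text{edges of $C$ meeting }D\}
   -\sum_{\text{vertices }u\in C\cap D}(\deg_C u-1).
\]
This number is non-negative, and it is at least $1$ when $z$ lies
within distance $r$ of $C$. Integrate over $z$. A ball has area
$2\pi(\cosh r-1)$, and the $r$-neighbourhood of an edge has area at
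most $2h\sinh r+2\pi(\cosh r-1)$. Since $\sum_u(\deg_Cu-1)=2e-v$, we
obtain~\eqref{eq.tube}.

Put $\lambda=0.238$, $s=\max(1-r/2,0)$ and $f(r)=1-s^2$. Let $r(z)$ be
the distance from $z\in\Sigma$ to $C$. Consider the function on
$\Sigma^+$ which equals $f(r(z))$ at a lift of $z$ in $\Sigma_\ep$, and
$-f(r(z))$ at the other lift. It is Lipschitz and has mean zero. So
Lemma~\ref{lem.arith} gives
$\int_\Sigma f'(r(z))^2\ge\lambda\int_\Sigma f(r(z))^2$, that is,
\[
 \lambda\area(\Sigma)\le\int_\Sigma\psi(r(z))\,dz,\qquad
 \psi=f'^2+\lambda(1-f^2)=s^2+\lambda(2s^2-s^4).
\]
The function $\psi$ decreases on $[0,2]$ and vanishes for $r\ge2$.
Using~\eqref{eq.tube} and integrating by parts, we get
\[
 \lambda\area(\Sigma)\le\int_0^2-\psi'(r)A(r)\,dr\le hI_1e-I_2(e-v),
\]
where
\begin{align*}
 I_1&=2\int_0^2\psi\cosh r\,dr
     =(1+2\lambda)(\sinh2-2)-3\lambda\bigl(\sinh2-\tfrac{10}3\bigr)<2.2,\\
 I_2&=2\pi\int_0^2\psi\sinh r\,dr
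     \ge2\pi\int_0^2s^2\sinh r\,dr=\pi(\cosh2-3)>2.3 .
\end{align*}
Since $I_2>hI_1$ and $e\ge v$, it follows that
$\lambda\area(\Sigma)\le2.2\,hv$. Finally
$\area(\Sigma)=(\pi/6-\pi/m)|G|$, and so
\[
 \frac v{|G|}\ge\frac{0.238\,\pi}{42\cdot2.2\cdot0.621}>0.013
 \quad(m=7),\qquad
 \frac v{|G|}\ge\frac{0.238\,\pi}{24\cdot2.2\cdot0.861}>0.016
 \quad(m=8).\qedhere
\]
\end{proof}

\section{The genus of alternating and classical groups}
\label{sect.proofs}

\subsection{Proof of Theorem~\ref{thm.large}}

\subsubsection*{The upper bound}
By Proposition~\ref{prop.gen} and Lemma~\ref{lem.round}, for large $n$
we have
\[
 \frac{\ga(G)-1}{|G|}\le\frac1{168}+\frac{24}{n/2-N_0}
 \le\frac1{168}+\frac{50}n .
\]

\subsubsection*{The lower bound}
For large $n$ the group $G$ contains an elementary abelian subgroup of
order $32$. The only irredundant Cayley graph of this subgroup is the
$5$-cube, which has genus $5$. By Babai's theorem~\cite{Ba}, the genus
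of a subgroup is at most that of the group. So $\ga(G)>1$,
and~\eqref{eq.Tucker} applies.

Finally, $G$ is a quotient of $\Gamma_7$ without subgroups of index
$2$. It is therefore a quotient of $\Gamma_7^+$, and
$\sigma(G)=1+|G|/84$. \qed

\subsection{Proof of Theorem~\ref{thm.PSL}}

\subsubsection*{The lower bound}
Suppose that $\ga(G)<1+|G|/84$. By Proposition~\ref{prop.sets}, the
genus is attained by the Cayley graph of an $m$-triple with
$m\in\{7,8\}$. Take the embedding given by Lemma~\ref{lem.long}.
By~\eqref{eq.standard} and Proposition~\ref{prop.twist}, it has at most
$(41/84-0.013+o(1))|G|$ faces. Hence~\eqref{eq.Euler} gives
\[
   2\ga(G)-2\ge\Bigl(\frac1{84}+0.013-o(1)\Bigr)|G| .
\]
Since $0.013>1/84$, the right-hand side exceeds $|G|/42$ for large $q$,
a contradiction.

\subsubsection*{The upper bound}
If $G$ is a Hurwitz group, then $\ga(G)\le\sigma(G)=1+|G|/84$. \qed

\end{document}
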